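\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{theorem}
\usepackage{hyperref}

\theoremstyle{change}
\newtheorem{definition}{Definition:}[section]
\newtheorem{theorem}[definition]{Theorem:}
\newtheorem{proposition}[definition]{Proposition:}
\newtheorem{lemma}[definition]{Lemma:}
{\theorembodyfont{\rmfamily} \newtheorem{remark}[definition]{Remark:}}
{\theorembodyfont{\rmfamily} \newtheorem{example}[definition]{Example:}}

\newenvironment{proof}[1][Proof]{\noindent{\bf #1:}}{\qquad\hspace*{\fill}$\Box$\medskip}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\hp}{\mathfrak{h}}
\newcommand{\ep}{\varepsilon}
\newcommand{\BC}{\mathcal{B}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\RC}{\mathcal{R}}
\newcommand{\EM}{\mathcal{E}_{\mathrm{M}}}
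\newcommand{\law}{\operatorname{law}}
\newcommand{\Def}{\operatorname{def}}
\newcommand{\avg}{\operatorname*{avg}}

\begin{document}

\title{The isomorphism theorem for nonautonomous dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the theorems of Ornstein's isomorphism theory for nonautonomous dynamical systems, without any stationarity or recurrence in time. The first part of the paper treats general systems whose entropy on long time intervals is bounded away from zero. Such a system is isomorphic to a nonstationary Bernoulli shift if and only if it is a factor of one, and if and only if it is almost block independent. Within this class, the entropy produced on long time intervals is a complete invariant, and it also decides whether one system is a factor of another. In the second part we classify uniformly primitive nonstationary subshifts of finite type with their Parry measures, and sequences of expanding maps with smooth measures.
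\end{abstract}

\section{Introduction}

A discrete nonautonomous dynamical system (NDS) evolves by a sequence of maps $f_n:X_n\to X_{n+1}$ which may vary arbitrarily with $n$. Its topological entropy goes back to \cite{KSn,KMS}. Kawan \cite{Ka1} defined its metric entropy, replacing the invariant measure by a sequence of measures, and the partition by a sequence of partitions from an \emph{admissible class}. Kawan and Latushkin \cite{KLa} showed how to compute this entropy on fine scales and applied the result to the nonstationary subshifts of finite type of Arnoux and Fisher \cite{AFi,Fis}. Later work has concentrated on variational principles, see for instance \cite{XZh,CMi,Bis}.

Metric entropy, however, was invented to decide which systems are isomorphic. In the autonomous case, Sinai \cite{Sin} and Ornstein \cite{Or1} showed that it governs factor maps and isomorphisms between Bernoulli shifts. Factors of Bernoulli shifts \cite{Or2} and mixing Markov chains \cite{FOr} are again Bernoulli, and Shields \cite{Shi} characterized this class by almost block independence. For an NDS it is known that entropy is preserved by isomorphisms which respect the admissible classes \cite{Ka1}. To our knowledge no converse has been available, even for product measures. The relative theory of Thouvenot \cite{Tho} concerns almost every realization of a stationary random sequence of maps, and not a given sequence. Product measures with unequal marginals have also been studied as nonsingular systems \cite{KSo}, but there the codes commute with a single shift, which is a different equivalence relation.

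In the first part of the paper we prove the converse, together with the factor theorem and the characterization of the Bernoulli class. In the simplest case the result reads as follows. Let $p_n,q_n$ be probability vectors on a fixed finite set with $\inf_nH(p_n)>0$. We ask for an isomorphism between $\bigotimes_np_n$ and $\bigotimes_nq_n$ such that, in both directions, each output symbol can be read off from the nearby input symbols, up to an error probability $\ep$ and with a radius depending only on $\ep$. Such an isomorphism exists if and only if
\[
 \lim_{t\to\infty}\ \sup_{n\ge0}\ \frac1t\Big|\sum_{i=n}^{n+t-1}\big(H(p_i)-H(q_i)\big)\Big|=0 .
\]

We use the Baire category method of Burton and Rothstein, see \cite{BKS}. The new difficulty is that a code must be accurate at \emph{every} time. Entropy estimates control only the average error, and without stationarity nothing prevents a code from failing completely on a sparse set of times. We therefore construct a second kind of code, which is accurate on a prescribed sparse set. Combining the two kinds gives boundedly many codes such that each time is served well by most of them. The system then chooses among these codes with its own randomness.

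The second part contains applications. For instance, two uniformly primitive nonstationary subshifts of finite type with Parry measures are isomorphic if and only if their matrix products $L_nL_{n+1}\cdots L_{n+t-1}$ have the same exponential growth in $t$, uniformly in $n$.

Section \ref{sec_prelim} fixes the notions of isomorphism and entropy. Section \ref{sec_class} states the main results, Theorems \ref{thm_iso} and \ref{thm_bern}, and prepares their proofs, which are completed in Section \ref{sec_codes}. The applications are Theorems \ref{thm_nsft} and \ref{thm_exp} in Section \ref{sec_appl}.

\section{Preliminaries}\label{sec_prelim}

An \emph{interval} is a finite nonempty set of consecutive elements of $\N_0$. Error terms $o(|I|)$, and statements about all long intervals $I$, are uniform in the position of $I$. We write $F^{+r}$ for the $r$-neighborhood of $F$ in $\N_0$ and $[n]_r:=\{n\}^{+r}$. The total variation distance is denoted by $\|p-q\|\in[0,1]$, the arithmetic mean by $\avg$, and logarithms are natural.

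A \emph{process} is a sequence $\xi=(\xi_n)_{n\ge0}$ of random variables with values in one finite set, and $\xi_F:=(\xi_n)_{n\in F}$. A random variable is \emph{$\ep$-determined} by another one if it equals a function of the latter with probability at least $1-\ep$. Whenever we couple variables or draw from a conditional law, we enlarge the probability space by fresh independent randomness.

\begin{definition}
A \emph{system} $\X$ is a standard probability space $(\Omega,\mu)$ with processes $\xi^1,\xi^2,\ldots$ such that $\xi^k_n$ is a function of $\xi^{k+1}_n$ and the $\xi^k_n$ generate the $\sigma$-algebra. A process $\zeta$ on $\Omega$ is \emph{admissible} if for each $\ep>0$ there is $k$ such that $\zeta_n$ is $\ep$-determined by $\xi^k_{[n]_k}$ for all $n$. A process $\xi$ is a \emph{generator} if the constant sequence $\xi,\xi,\ldots$ defines the same admissible processes.

A \emph{factor map} $\X\to\Y$ is a measure-preserving map $\pi$ such that $\eta\circ\pi$ is admissible for every admissible process $\eta$ of $\Y$. It is an \emph{isomorphism} if it is invertible mod $0$ and $\pi^{-1}$ is a factor map.
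\end{definition}

We relate this to the setting of \cite{Ka1,KLa}. A \emph{topological NDS} consists of compact metric spaces $X_n$ and an equicontinuous sequence $f_n:X_n\to X_{n+1}$. Put $f_0^n=f_{n-1}\circ\cdots\circ f_0$. A Borel probability measure $\mu_0$ on $X_0$ defines the \emph{invariant measure sequence} (IMS) $\mu_n=f_0^n\mu_0$. The class $\EM$ consists of the sequences of Borel partitions $\PC_n=\{P_{n,i}\}$ of bounded cardinality with the following property: for each $\ep>0$ there are $\delta>0$ and compact $K_{n,i}\subset P_{n,i}$ with $\mu_n(P_{n,i}\setminus K_{n,i})\le\ep$, such that $K_{n,i}$ and $K_{n,j}$ are at distance at least $\delta$ for all $n$ and $i\ne j$. The IMS is \emph{fine-scale} if there are $(\RC^k_n)_n\in\EM$ whose atoms have diameters tending to $0$ as $k\to\infty$, uniformly in $n$.

The \emph{name process} of $(\PC_n)$ records the index of the atom of $\PC_n$ containing $f_0^n(x)$. A fine-scale IMS defines a system on $(X_0,\mu_0)$, where $\xi^k$ consists of the name processes of $\RC^1,\ldots,\RC^k$.

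\begin{proposition}
The name process of every element of $\EM$ is admissible. In particular, the admissible processes do not depend on the choice of the $\RC^k$. If the $f_n$ are homeomorphisms with equicontinuous inverses, every admissible process is such a name process.
\end{proposition}

\begin{proof}
If the atoms of $\RC^k_n$ have diameter less than $\delta$, each meets at most one $K_{n,i}$. This gives the first assertion. For the last one, note that $\EM$ is closed under joins and coarsenings. By equicontinuity it is closed under passing from $\PC_n$ to $f_n^{-1}\PC_{n+1}$ or to $f_{n-1}\PC_{n-1}$. It is also closed under approximation in measure, uniformly in $n$: intersect the compact sets of an approximating sequence with the atoms $P_{n,i}$ and use inner regularity.
\end{proof}

For two such invertible NDS $(f_n)$ and $(g_n)$, an isomorphism $\pi$ is thus the same as a sequence of measure space isomorphisms $\pi_n=g_0^n\circ\pi\circ(f_0^n)^{-1}$ with $\pi_{n+1}f_n=g_n\pi_n$ which identifies the two classes $\EM$. For noninvertible maps, the window $[n]_k$ also contains times before $n$. This corresponds to passing to the natural extension, as one does in the classical theory.

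\begin{definition}
We write $\hp(\Y)\le\hp(\X)$ if for every admissible process $\eta$ of $\Y$ and every $\delta>0$ there is an admissible process $\xi$ of $\X$ with
\[
 H(\eta_I)\le H(\xi_I)+\delta|I|\quad\text{for all long intervals }I .
\]
If also $\hp(\X)\le\hp(\Y)$, the systems have the same \emph{entropy profile}, $\hp(\X)=\hp(\Y)$. We say that $\X$ has \emph{positive lower entropy} if $H(\xi_I)\ge c|I|$ for some admissible $\xi$, some $c>0$ and all long $I$.
\end{definition}

By Fano's inequality it suffices to use the defining processes $\xi^k,\eta^k$ here. If $\X$ and $\Y$ have generators $\xi$ and $\eta$, then $\hp(\X)=\hp(\Y)$ means $H(\xi_I)-H(\eta_I)=o(|I|)$. The metric entropy of \cite{Ka1,KLa} is $\sup_k\limsup_n\frac1nH(\xi^k_{[0,n)})$, so the profile determines it.

\begin{definition}
A \emph{Bernoulli shift} is a system with $\xi^k=(Z^1,\ldots,Z^k)$, where the $Z^j$ are processes and all variables $Z^j_n$ are independent. It has a \emph{single level} if $Z^j$ is constant for $j\ge2$. The Bernoulli shift in which all $Z^j_n$ are fair bits is denoted by $\U$, and for it we write $W_n=(Z_n^j)_{j\ge1}$ and $W_n^k=(Z^j_n)_{j\le k}$.
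\end{definition}

A quantile function with $a$ values is $a2^{-t}$-determined by the first $t$ binary digits of its uniform argument. Splitting each $W_n$ into infinitely many uniform variables, we see that every Bernoulli shift is a factor of $\U$.

\begin{definition}
A process $\xi$ is \emph{almost block independent} if for each $\ep>0$ there is $G$ with the following property. For every partition of an interval $[0,T)$ into intervals $\Lambda$, one can couple $\xi$ with independent vectors $\xi^*_\Lambda$, distributed as $\xi_\Lambda$, so that $\PP(\xi_n\ne\xi_n^*)\le\ep$ whenever $[n]_G$ lies in one $\Lambda$. A system is almost block independent if all $\xi^k$ are.
\end{definition}

\section{Classification by entropy}\label{sec_class}

Our main results are the following two theorems. The entropy may be infinite in both.

\begin{theorem}\label{thm_iso}
Let $\X$ and $\Y$ be almost block independent, and let $\X$ have positive lower entropy.
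\begin{enumerate}
\item[(i)] $\Y$ is a factor of $\X$ if and only if $\hp(\Y)\le\hp(\X)$.
\item[(ii)] $\Y$ is isomorphic to $\X$ if and only if $\hp(\Y)=\hp(\X)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm_bern}
For a system $\X$ with positive lower entropy the following are equivalent:
\begin{enumerate}
\item[(a)] $\X$ is isomorphic to a Bernoulli shift.
\item[(b)] $\X$ is a factor of a Bernoulli shift.
\item[(c)] $\X$ is almost block independent.
\end{enumerate}
If $\X$ has a generator, the shift in (a) can be chosen with a single level.
\end{theorem}

\begin{example}
Positive lower entropy cannot be dropped from Theorem \ref{thm_iso}. Consider two independent processes which are constant except at the square times, where they are uniform on two and on three symbols, respectively. Both have $H(\xi_I)=o(|I|)$. For fixed $k$ and large $n$, a window $[n]_k$ contains at most one square, and a uniform variable on three symbols is not $\frac14$-determined by one bit. So the second system is not a factor of the first.
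\end{example}

\begin{remark}
For a stationary process, our almost block independence is equivalent to that of Shields \cite{Shi}, hence to the classical Bernoulli property. Indeed, it directly implies Shields' condition, and it holds for stationary codings of i.i.d.\ processes by the resampling argument in Proposition \ref{prop_abi}. Our codes depend on time even for stationary systems, so Theorem \ref{thm_iso} does not reprove the shift-equivariant theorem of Ornstein. Neither do we use that theorem.
\end{remark}

\subsection{Joinings}

Let $\X$ and $\Y$ have defining processes $\xi^k$ and $\eta^k$. We identify each probability space with the compact space of all possible values of its defining processes. A \emph{joining} is any coupling $\lambda$ of the two measures. Let $\lambda^k_n$ be the law of $(\xi^k_{[n]_k},\eta^k_{[n]_k})$ under $\lambda$. The set of joinings is weak$^*$ compact, and it is complete in the metric $\sum_k2^{-k}\sup_n\|\lambda^k_n-\tilde\lambda^k_n\|$, to which the topological terms in the next lemma refer.

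\begin{lemma}\label{lem_baire}
Assume the following property.
\begin{enumerate}
\item[(A)] For every joining $\lambda$, every $k$ and every $\ep>0$ there is $j$ such that for each $T$ there is a joining $\tilde\lambda$ satisfying, for all $n<T$: $\|\tilde\lambda^k_n-\lambda^k_n\|\le\ep$, and $\eta^k_n$ is $\ep$-determined by $\xi^j_{[n]_j}$ under $\tilde\lambda$.
\end{enumerate}
Then the joinings carried by graphs of factor maps $\X\to\Y$ form a residual set.
\end{lemma}

\begin{proof}
For each $n$ the two conditions are weak$^*$ closed, so by compactness they can be met for all $n$ at once. Consider the set of joinings for which there are $j$ and $\ep'<1/k$ such that $\eta^k_n$ is $\ep'$-determined by $\xi^j_{[n]_j}$ for all $n$. It is open, and it is dense by (A), applied with a large value of $k$. Under a joining in the intersection of these sets, every $\eta^k$ agrees almost surely with an admissible process of $\X$. These processes define the factor map.
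\end{proof}

\begin{proposition}\label{prop_abi}
A system is almost block independent if and only if it is a factor of $\U$. In particular, this property is an isomorphism invariant.
\end{proposition}

\begin{proof}
Let $\Y$ be a factor of $\U$, and let $\eta^k_n$ be $\ep$-determined by $W_{[n]_G}$ for all $n$. Given the intervals $\Lambda$, compute $\eta^*_\Lambda$ from a copy of $W$ which agrees with $W$ on $\Lambda$ and is resampled elsewhere, independently for different $\Lambda$. These vectors are independent, and $\PP(\eta^k_n\neq\eta_n^*)\le2\ep$ if $[n]_G\subset\Lambda$.

Conversely, let $\Y$ be almost block independent. We verify (A) for the pair $\U,\Y$. Given $\lambda,k,\ep$, choose $G_0$ for $\eta^k$ and the error $\ep/(2k+1)$, put $G=G_0+k$, and choose $t$ with $(2G+1)2^{-t}\le\ep$. Call $n$ a marker if the bits $k+1,\ldots,k+t$ of $W_n$ vanish, and cut $[0,T+G)$ in front of each marker. On each resulting interval $\Lambda$, draw $\eta^*_\Lambda$ from $\lambda(\eta^k_\Lambda\in\cdot\mid W^k_\Lambda)$ by applying the quantile function to the unused bits of $W_{\min\Lambda}$.

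Given the markers, the pairs $(W^k_\Lambda,\eta^*_\Lambda)$ are independent and have the $\lambda$-laws of $(W^k_\Lambda,\eta^k_\Lambda)$. Still given the markers, couple $\eta^*$ to a copy of $\eta^k$ by almost block independence, and extend this copy to $\Y$. This defines a joining $\tilde\lambda$. For $n<T$, the window $[n]_G$ is cut with probability at most $\ep$, so $\|\tilde\lambda^k_n-\lambda^k_n\|\le2\ep$ and $\PP(\eta_n^k\ne\eta^*_n)\le2\ep$. With probability at least $1-\ep$, the interval containing $n$ has length bounded in terms of $t$ and $\ep$. On such an interval the quantile function has boundedly many values. Hence $\eta_n^*$ is $2\ep$-determined by $W^j_{[n]_j}$, with $j$ independent of $n$ and $T$.
\end{proof}

\subsection{Entropy estimates}

Let $\xi$ be an admissible process of a factor of $\U$, regarded as a function of $W$. Let $\xi_n^{[G]}$ be a function of $W_{[n]_G}$ which differs from $\xi_n$ with least probability. Then
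\[
 \ep_G(\xi):=\sup_n\PP(\xi_n\ne\xi_n^{[G]})\to0\quad\text{as }G\to\infty .
\]
For $n$ in an interval $\Lambda$, let $t(n,\Lambda)$ be the largest $G$ with $[n]_G\subset\Lambda$.

\begin{lemma}\label{lem_ent}
For such a process $\xi$ the following hold.
\begin{enumerate}
\item[(i)] There is a nonincreasing function $\kappa:\N_0\to[0,\infty)$ tending to $0$ such that, for finitely many disjoint intervals $\Lambda_i$ and subsets $F_i\subset\Lambda_i$,
\[
 \sum_iH(\xi_{F_i})-H(\xi_{\bigcup_iF_i})\le\sum_i\sum_{n\in F_i}\kappa(t(n,\Lambda_i)).
\]
Put $\bar\kappa(L):=\frac2L\sum_{t<L}\kappa(t)$, which decreases to $0$. For a partition of an interval $I$ into intervals $I_i$,
\begin{equation}\label{eq_add}
 0\le\sum_iH(\xi_{I_i})-H(\xi_I)\le\sum_i|I_i|\,\bar\kappa(|I_i|).
\end{equation}
\item[(ii)] Let $\iota_I$ be minus the logarithm of the probability of the observed value of $\xi_I$. Then $\EE|\iota_I-H(\xi_I)|=o(|I|)$.
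\item[(iii)] Assume $H(\xi_I)\ge c|I|$ for long $I$, where $c>0$. For all $m$ and $\ep>0$ there is $M$ such that, for every interval $I$ of length $M$, every law on at most $m$ points is within $\ep$ of the law of some function of $\xi_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $n\in F_i$ put $\hat\xi_n=\xi_n^{[t(n,\Lambda_i)]}$. The vectors $\hat\xi_{F_i}$ are independent. So the left-hand side is at most $\sum_n\big(H(\xi_n|\hat\xi_n)+H(\hat\xi_n|\xi_n)\big)$, and Fano's inequality provides $\kappa$. Taking $F_i=\Lambda_i=I_i$ gives \eqref{eq_add}.

(ii) Split $I$ into intervals $b$ with lengths between $\ell$ and $2\ell$, and put $Y=\sum_b\iota_b$. The $\iota_b$ have uniform exponential tails. Hence they can be approximated in $L^1$, uniformly in $b$, by bounded functions of $\xi^{[G]}_b$. Each of these is independent of all but boundedly many others, so $\EE|Y-\EE Y|=o(|I|)$ for fixed $\ell$. Moreover $\EE(\iota_I-Y)^+\le\EE e^{\iota_I-Y}\le1$, and $\EE Y\le H(\xi_I)+\bar\kappa(\ell)|I|$ by \eqref{eq_add}. Since $\EE\iota_I=H(\xi_I)$,
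\[
 \EE|\iota_I-H(\xi_I)|=2\EE(\iota_I-H(\xi_I))^+\le2\bar\kappa(\ell)|I|+o(|I|),
\]
and $\ell$ is arbitrary.

(iii) By (ii), for large $M$ the values of $\xi_I$ of probability greater than $e^{-cM/2}$ have total probability at most $\ep/2$. Represent all values by consecutive subintervals of $[0,1]$, and apply the quantile function of the given law to their left endpoints. The error is at most $\ep/2+me^{-cM/2}$.
\end{proof}

For a random vector $V$ with coordinates in a finite set $A$, its \emph{deficiency} on $J$ is $\Def(V_J):=|J|\log|A|-H(V_J)$. It increases with $J$. Part (i) of the next lemma is Marton's coupling \cite{Mar}. Part (ii) combines it with the greedy ordering familiar from the theory of submodular functions \cite{Edm}.

\begin{lemma}\label{lem_couple}
\begin{enumerate}
\item[(i)] Let $\hat V$ be random in $A^J$ and let $Z$ be finite-valued. There is a uniform vector $V$ in $A^J$, independent of $Z$, with
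\[
 \sum_{n\in J}\PP(V_n\ne\hat V_n)\le\Big(\tfrac12|J|\big(\Def(\hat V_J)+H(Z)\big)\Big)^{1/2}.
\]
\item[(ii)] Let $\hat V^1,\ldots,\hat V^K$ be random in $A^\Lambda$ with $\avg_i\Def(\hat V^i_J)\le\delta|J|$ for all $J\subset\Lambda$. There are uniform vectors $V^i$ in $A^\Lambda$ with $\avg_i\PP(V^i_n\ne\hat V^i_n)\le\sqrt{\delta/2}$ for every $n\in\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a linear order of the coordinates. Given $Z$ and the earlier coordinates of $\hat V$, couple $\hat V_n$ maximally to a uniform symbol $V_n$. Then $V$ is uniform and independent of $Z$. By the inequalities of Pinsker and Jensen,
\[
 \PP(V_n\ne\hat V_n)\le\sqrt{\Delta_n/2},\qquad\Delta_n:=\log|A|-H(\hat V_n\mid Z,\text{ earlier coordinates}).
\]
Since $\sum_n\Delta_n\le\Def(\hat V_J)+H(Z)$, this gives (i).

For (ii) take $Z$ constant and let $\bar\Delta_n$ be the mean over $i$ of these numbers. Given a probability vector $(a_n)_{n\in\Lambda}$, order $\Lambda$ by decreasing $a_n$. The sum of $\bar\Delta_n$ over an initial segment $J$ equals $\avg_i\Def(\hat V^i_J)\le\delta|J|$. Summation by parts gives $\sum_na_n\bar\Delta_n\le\delta$. By the minimax theorem there is a random order with $\EE\bar\Delta_n\le\delta$ for all $n$ simultaneously. Draw this order independently, perform the coupling, and apply Jensen's inequality again.
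\end{proof}

\section{Construction of the codes}\label{sec_codes}

In this section $\X$ and $\Y$ are factors of $\U$, the system $\X$ has positive lower entropy, and $\hp(\Y)\le\hp(\X)$. Our aim is property (A), so we fix $\lambda$, $k$ and $\ep\in(0,1)$.

Realize $\X$ and $\Y$ as functions of two copies $W$ and $W'$ of $\U$, and lift $\lambda$ to a coupling of $W$ and $W'$, again denoted by $\lambda$. Choose an admissible process $\xi$ of $\X$ such that $\xi_n$ determines $\xi^k_{[n]_k}$ and $H(\xi_I)\ge c|I|$ for long $I$, with $c>0$. Put $\eta_n:=\eta^k_{[n]_k}$, and let $\lambda_n$ be the $\lambda$-law of $(\xi_n,\eta_n)$. Let $V_n\in A$ consist of the first few bits of $W'_n$. We choose their number, a radius $r$, and functions $\psi_n(V)$ depending only on $V_{[n]_r}$, such that
\begin{equation}\label{eq_psi}
 \PP(\eta_n\ne\psi_n(V))\le\ep\quad\text{for all }n .
\end{equation}

\subsection{Codes on a finite interval}

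Let $\Lambda$ be an interval, and call $n$ \emph{inner} if $[n]_r\subset\Lambda$. Let $R\in\N$, and let $\zeta$ be an admissible process of $\X$ such that $\zeta_n$ determines $\xi_n$. For a random vector $\hat V$ in $A^\Lambda$, coupled with $W$, define the error at an inner time $n$ by
\[
 e_n(\hat V):=\big\|\law(\xi_n,\psi_n(\hat V))-\lambda_n\big\|+\min_\gamma\PP\big(\psi_n(\hat V)\ne\gamma(\zeta)\big).
\]
Here the \emph{decoder} $\gamma$ runs over the functions of at most $R$ of the variables $\zeta_m$, $m\in\Lambda$. Clearly $e_n\le2$ and
\begin{equation}\label{eq_lip}
 e_n(V')\le e_n(\hat V)+2\,\PP\big(V'_{[n]_r}\ne\hat V_{[n]_r}\big).
\end{equation}
A \emph{code} on $\Lambda$ is a vector coupled with $W$ which is exactly uniform on $A^\Lambda$.

The first lemma gives an approximate code which is good at most times. Its proof is a random coding argument, related to those of Han and Verd\'u \cite{HVe}.

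\begin{lemma}\label{lem_bulk}
For every $\alpha\in(0,\frac12)$ there are $\zeta$ and $L$ such that, if $R\ge2L$ and $|\Lambda|\ge L$, there is a vector $V^0$ with $\Def(V^0_\Lambda)\le\alpha|\Lambda|$ and $e_n(V^0)\le5\ep$ for all but at most $2\alpha|\Lambda|$ inner times.
\end{lemma}

\begin{proof}
Choose $\zeta$ with $H(\eta_I)\le H(\zeta_I)+c\alpha|I|/4$ for long $I$. Split $\Lambda$ into intervals $B$ with lengths between $L$ and $2L$. All estimates below hold for sufficiently large $L$. Let $B^-$ be $B$ without its last $\lceil\alpha|B|\rceil$ elements, and put $x=\zeta_B$ and $y=\eta_{B^-}$. By \eqref{eq_add},
\[
 H(x)\ge H(\zeta_{B^-})+c\alpha|B|-o(|B|)\ge H(y)+c\alpha|B|/2 .
\]
Let $\mathcal X$ be the set of values of $x$ of probability at most $\theta:=\exp(-H(x)+c\alpha|B|/8)$. Let $\mathcal Y$ be the set of values of $y$ of probability at least $\exp(-H(y)-c\alpha|B|/8)$. By Lemma \ref{lem_ent}(ii), both sets have probability at least $1-\ep/3$. Moreover $\theta|\mathcal Y|\le e^{-c\alpha|B|/4}$.

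For each value $a$ of $x$, draw $g(a)$ independently from $\lambda(y\in\cdot\mid x=a)$. For a function $\varphi(x,y)$ and a set $\Phi$ of its values, and for each fixed $g$,
\[
 \|\law\varphi(x,g(x))-\law\varphi(x,y)\|\le\lambda(x\notin\mathcal X)+\lambda(\varphi\notin\Phi)+\Delta_\varphi,
\]
where
\[
 \Delta_\varphi:=\sum_{z\in\Phi}\Big|\sum_{a\in\mathcal X}\lambda(x=a)\big(1_{\{\varphi(a,g(a))=z\}}-\lambda(\varphi=z\mid x=a)\big)\Big| .
\]
As a function of $g$, the inner sum has mean zero and variance at most $\theta\lambda(\varphi=z)$. Hence $\EE\Delta_\varphi\le\sqrt{\theta|\Phi|}$. Apply this to $\varphi=y$ with $\Phi=\mathcal Y$, and to each $\varphi=(\xi_n,\eta_n)$, $n\in B^-$, with $\Phi$ the whole alphabet. The sum of these expectations is exponentially small in $L$. So we can fix $g$ with
\[
 \|\law g(x)-\law y\|\le\ep,\qquad\|\law(\xi_n,g(x)_n)-\lambda_n\|\le\ep\quad(n\in B^-).
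\]

From $x$ and fresh randomness, produce a pair $(y',V^0_B)$ with the $\lambda$-law of $(y,V_B)$ such that $\PP(y'\ne g(x))\le\ep$. Do this for each $B$. If $n\in B^-$ and $[n]_r\subset B$, then $\PP(\psi_n(V^0)\ne g(x)_n)\le2\ep$ by \eqref{eq_psi}, and so $e_n(V^0)\le5\ep$. This excludes at most $\lceil\alpha|B|\rceil+2r\le2\alpha|B|$ times in $B$.

Each $V^0_B$ is uniform, so $\Def(V^0_\Lambda)$ is the relative entropy of the law of $(V^0_B)_B$ with respect to the product of its marginals. By the data processing inequality, it is at most the same quantity for $(\zeta_B)_B$. By \eqref{eq_add} for $\zeta$, that is at most $\bar\kappa(L)|\Lambda|\le\alpha|\Lambda|$.
\end{proof}

The second lemma serves every time in a prescribed sparse set. Its constants do not depend on $\alpha$ or $\zeta$, which is essential later.

\begin{lemma}\label{lem_sparse}
There are $\alpha_1\in(0,1)$ and $K_1,R_1,N_1\in\N$ such that the following holds for any $\zeta$ and $R\ge R_1$. If $|\Lambda|\ge N_1$ and $S$ is a set of at most $\alpha_1|\Lambda|$ inner times, there are codes $V^1,\ldots,V^{K_1}$ with $\avg_ie_n(V^i)\le12\ep$ for every $n\in S$.
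\end{lemma}

\begin{proof}
We first construct codes which use external randomness, and then replace that randomness by functions of $\xi$.

\emph{Step 1.} Put $\delta=2(\ep/(2r+1))^2$ and fix an integer $p\ge2\log|A|/\delta$. Let $\kappa$ belong to $\xi$. Put $L_0=1$, and for $1\le j\le p$ choose a multiple $L_j$ of $L_{j-1}$ with
\[
 L_j\ge2r/\ep,\qquad3L_{j-1}\,\bar\kappa(L_j)\le\delta/2 .
\]
For $0\le s<L_p$, let $\BC_{j,s}$ be the partition of $\Lambda$ obtained by cutting in front of the points of $s+L_j\Z$. The codes will be indexed by the $K_1:=pL_p$ pairs $(j,s)$ with $j\ge1$.

Fix such a pair. For $B\in\BC_{j,s}$, let $\sigma^\circ_B$ be a random map from the values of $\xi_B$ to $A^B$ such that $\sigma_B^\circ(a)$ has law $\lambda(V_B\in\cdot\mid\xi_B=a)$. Take these maps independent of each other and of $W$, and define $\hat V^{j,s}$ on $B$ as $\sigma^\circ_B(\xi_B)$. Then $(\xi_B,\hat V^{j,s}_B)$ has the $\lambda$-law of $(\xi_B,V_B)$. We claim that
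\begin{equation}\label{eq_allsets}
 \avg_{j,s}\Def(\hat V^{j,s}_J)\le\delta|J|\quad\text{for every }J\subset\Lambda .
\end{equation}

With entropies computed under $\lambda$, put
\[
 Q_{j,s}:=\sum_{B\in\BC_{j,s}}H(V_{J\cap B}\mid\xi_B)\in\big[0,|J|\log|A|\big],\qquad0\le j\le p .
\]
For $B\in\BC_{j,s}$, let $F_B$ be the union of the elements of $\BC_{j-1,s}$ which lie in $B$ and meet $J$. Put $F=\bigcup_BF_B$ and $D_{j,s}=\sum_BH(\xi_{F_B})-H(\xi_F)$. Write $\hat V=\hat V^{j,s}$. The blocks of $\hat V$ are conditionally independent given $\xi_\Lambda$, so
\[
 H(\hat V_J\mid\xi_F)\ge H(\hat V_J\mid\xi_\Lambda)=Q_{j,s}.
\]
For the mutual information we have
\begin{align*}
 I(\hat V_J;\xi_F)&\ge H(\xi_F)-\sum_BH(\xi_{F_B}\mid\hat V_{J\cap B})\\
 &=\sum_BI(V_{J\cap B};\xi_{F_B})-D_{j,s}\ \ge\ |J|\log|A|-Q_{j-1,s}-D_{j,s}.
\end{align*}
Adding the two estimates gives
\[
 \Def(\hat V_J)\le Q_{j-1,s}-Q_{j,s}+D_{j,s}.
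\]
The differences telescope, so their mean over $j$ is at most $|J|\log|A|/p\le\delta|J|/2$. To bound $D_{j,s}$, apply Lemma \ref{lem_ent}(i) to the intervals into which $s+L_j\Z$ cuts $\N_0$. The set $F$ lies in $J^{+L_{j-1}}$, which does not depend on $s$ and has at most $3L_{j-1}|J|$ elements. As $s$ varies, the position of any fixed time relative to the grid is uniformly distributed. Hence $\avg_sD_{j,s}\le3L_{j-1}|J|\bar\kappa(L_j)\le\delta|J|/2$. This proves \eqref{eq_allsets}.

Lemma \ref{lem_couple}(ii) now gives uniform vectors $\bar V^{j,s}$ such that the numbers
\[
 q_n^{j,s}:=\PP\big(\bar V^{j,s}_{[n]_r}\ne\hat V^{j,s}_{[n]_r}\big)
\]
satisfy $\avg_{j,s}q_n^{j,s}\le\ep$ for every inner $n$.

\emph{Step 2.} The maps $\sigma^\circ_B$ take values in sets of bounded size. Choose $M$ by Lemma \ref{lem_ent}(iii) for this size and the error $\ep$. Then choose $G$ with $R_1\ep_G(\xi)\le\ep$, where $R_1:=L_p+M$.

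Fix $(j,s)$ and consider only the blocks $B\in\BC_{j,s}$ which meet $S^{+r}$. There are at most $(2r+1)|S|$ of them, and the sets $B^{+G}$ lie in $S^{+(r+L_p+G)}$. The interval $\Lambda$ contains $\lfloor|\Lambda|/(M+2G)\rfloor$ disjoint slots of length $M+2G$. If $N_1=M+2G$ and $\alpha_1$ is small enough, we can therefore assign to the blocks distinct slots which miss all sets $B^{+G}$. Let $I_B$ consist of the middle $M$ elements of the slot of $B$.

Choose a function $\sigma_B$ of $\xi_{I_B}$ whose law is within $\ep$ of that of $\sigma_B^\circ$. Evaluate the same function at $\xi^{[G]}_{I_B}$, and correct its law by a maximal coupling. This gives a random map $\sigma_B^*$ with exactly the law of $\sigma^\circ_B$ and with $\PP(\sigma^*_B\ne\sigma_B)\le3\ep$. It depends only on fresh randomness and on $W$ in the slot. Therefore the families
\[
 \Theta^\circ=(\xi_B^{[G]},\sigma^\circ_B)_B\qquad\text{and}\qquad\Theta^*=(\xi_B^{[G]},\sigma^*_B)_B
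\]
have the same law. Draw $V^{j,s}$ given $\Theta^*$ so that $(\Theta^*,V^{j,s})$ has the law of $(\Theta^\circ,\bar V^{j,s})$. Then $V^{j,s}$ is a code.

Let $n\in S$ with $[n]_r\subset B$, and write $q=q_n^{j,s}$. The law of $(\xi_n^{[G]},\psi_n(V^{j,s}))$ equals that of $(\xi_n^{[G]},\psi_n(\bar V^{j,s}))$, which is within $q+2\ep$ of $\lambda_n$. So the first term of $e_n(V^{j,s})$ is at most $q+3\ep$.

On $[n]_r$, the vector $\bar V^{j,s}$ differs from $\sigma^\circ_B(\xi_B^{[G]})$ with probability at most $q+\ep$. The same then holds for $V^{j,s}$ and $\sigma^*_B(\xi_B^{[G]})$. Hence $V^{j,s}$ differs on $[n]_r$ from $\sigma_B(\xi_B)$ with probability at most $q+5\ep$. Since $\sigma_B(\xi_B)$ is a function of at most $R_1$ variables $\xi_m$, we get $e_n(V^{j,s})\le2q+8\ep$.

Finally, $[n]_r$ is cut by $\BC_{j,s}$ for a fraction at most $\ep$ of the values $s$, and for these we use $e_n\le2$. The mean error is at most $12\ep$.
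\end{proof}

\begin{proposition}\label{prop_finite}
There are $\zeta$, $R$, $N$ and $K$ such that on every interval $\Lambda$ with $|\Lambda|\ge N$ there are codes $V^1,\ldots,V^K$ with $\avg_ie_n(V^i)\le14\ep$ for every inner time $n$.
\end{proposition}

\begin{proof}
Let $\alpha>0$ be small, to be fixed below. Take $\zeta,L,V^0$ from Lemma \ref{lem_bulk}, and put $R=\max\{2L,R_1\}$ and $N=\max\{L,N_1\}$. The letter $C$ denotes constants depending only on $r$, $|A|$ and $\ep$.

Let $S$ be a set of at most $\alpha_1|\Lambda|$ inner times, and put $t=\alpha+|S|/|\Lambda|$. Take the $K_1$ codes of Lemma \ref{lem_sparse}, on a common space with $W$ and $V^0$. Keep each $V^i$ on $S^{+r}$ and redefine it on $J=\Lambda\setminus S^{+r}$ by Lemma \ref{lem_couple}(i), applied to $\hat V=V^0_J$ and $Z=V^i_{S^{+r}}$. The result is again a code, and its errors on $S$ are unchanged. Since $\Def(V_J^0)+H(Z)\le Ct|\Lambda|$ and $|S^{+r}|\le Ct|\Lambda|$,
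\[
 \sum_{n\in\Lambda}\PP(V^i_n\ne V^0_n)\le C\sqrt t\,|\Lambda| .
\]
Let $S'$ be the set of inner times with $\avg_ie_n(V^i)>12\ep$. Then $S'\cap S=\emptyset$. By Markov's inequality, \eqref{eq_lip} and Lemma \ref{lem_bulk}, we have $|S'|\le C\sqrt t\,|\Lambda|$.

Start with $S_0=\emptyset$ and repeat this construction $m=\lceil1/\ep\rceil$ times, with $S_{j+1}=S_j\cup S_j'$. The corresponding numbers satisfy $t_0=\alpha$ and $t_{j+1}\le t_j+C\sqrt{t_j}$. As $C$, $m$ and $\alpha_1$ do not depend on $\alpha$, we can fix $\alpha$ so small that all $t_j$ stay below $\alpha_1$. The sets $S_j'$ are pairwise disjoint. So each inner time has mean error at most $12\ep$ in all but one of the $m$ rounds. Over all $K=mK_1$ codes its mean error is at most $12\ep+2/m\le14\ep$.
\end{proof}

\subsection{Gluing the codes}

It remains to cut time into pieces at random places and to choose a random code on each piece. These choices must be readable from $\X$, and they must not disturb the law of $W$ on the pieces.

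\begin{proposition}\label{prop_A}
The pair $\X,\Y$ has property (A).
\end{proposition}

\begin{proof}
Take $\zeta,R,N,K$ from Proposition \ref{prop_finite}, and fix codes and optimal decoders on every interval of length at least $N$. Choose further constants in the following order:
\begin{itemize}
\item an integer $q\ge9/\ep$;
\item $D$ such that $D$ independent uniform elements of $\{1,\ldots,q\}$ contain $q$ consecutive ones with probability at least $1-\ep$, and $\ep':=\ep/(3D+3)$;
\item $M$ from Lemma \ref{lem_ent}(iii) for $qK$ points and the error $\ep'$;
\item $G$ with $M\ep_G(\xi)\le\ep'$ and $q^2KR\,\ep_G(\zeta)\le\ep$;
\item $\ell\ge\max\{N,r,M+4G\}$.
\end{itemize}
Divide time into cells $C_u=[u\ell,(u+1)\ell)$ and put $I_u=[u\ell+2G,u\ell+2G+M)$. As in Step 2 above, we obtain functions $\sigma_u$ of $\xi_{I_u}$ and independent uniform variables
\[
 \sigma_u^*=(d_u,i_u)\in\{1,\ldots,q\}\times\{1,\ldots,K\}
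\]
with $\PP(\sigma_u\ne\sigma^*_u)\le3\ep'$, where $\sigma^*_u$ depends only on fresh randomness and on $W$ in $I_u^{+G}$.

\emph{The joining.} Given $T$, start a walk at $u_0=T+D+2$ and move from $u$ to $u-d_u$ until the walk leaves $\N_0$. The visited cells are called \emph{gaps}. The maximal runs of other cells below $C_{u_0}$ are called \emph{pieces}. A piece $\Lambda$ receives the index $i=i_u$ of the gap $C_u$ adjacent to it on the right. Draw $V_\Lambda$ from the conditional law of the $i$-th code on $\Lambda$ given $W_{\Lambda^{+G}}$. Outside the pieces, draw $V$ independently and uniformly.

Call the set of gaps together with their variables $\sigma^*_u$ the \emph{record}. The event that the record has a given value depends on $W$ only through the sets $I_u^{+G}$ of those gaps. The sets $\Lambda^{+G}$ of the pieces are disjoint from these sets and from each other. Hence, given the record, the pairs $(W_{\Lambda^{+G}},V_\Lambda)$ are independent, and each has the same law as in the code assigned to its piece. In particular $V$ is i.i.d.\ uniform. Adding independent bits, we extend $V$ to a copy of $W'$ and obtain a joining $\tilde\lambda$ of $\X$ and $\Y$.

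\emph{The local laws.} The walk visits $u_0-t$ with probability $q^{-1}(1+1/q)^{t-1}$ for $1\le t\le q$. For larger $t$, this probability is the mean of the $q$ preceding ones. So it is at most $3/q$ for all $t\ge1$. Fix $n<T$. The window $[n]_r$ meets at most three cells, so with probability at least $1-\ep$ the time $n$ is inner in a piece. Given the set of gaps, the index of this piece is uniform.

In each code, replacing $\xi_n$ by $\xi_n^{[G]}$ changes the first term of $e_n$ by at most $\ep$. Thus the law of $(\xi_n^{[G]},\psi_n(V))$ in our joining is within $16\ep$ of $\lambda_n$. By \eqref{eq_psi}, the law of $(\xi_n,\eta_n)$ is within $18\ep$ of $\lambda_n$.

\emph{The decoder.} In the same way, the decoder belonging to the piece of $n$ and its index, evaluated at $\zeta^{[G]}$, gives $\psi_n(V)$ with probability at least $1-16\ep$. At most $q^2$ intervals can occur as the piece of $n$, so at most $q^2K$ decoders can occur. With probability at least $1-\ep$, all of them take the same values at $\zeta$ and at $\zeta^{[G]}$.

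Let $n\in C_v$. With probability at least $1-\ep$ there is $a$ with $v\le a\le v+D-q$ and $d_{a+1}=\cdots=d_{a+q}=1$. The walk cannot jump over these $q$ cells, so it visits $a$. In that case $\sigma^*_v,\ldots,\sigma^*_{v+D}$ determine the piece of $n$ and its index. With probability at least $1-\ep$, these variables equal $\sigma_v,\ldots,\sigma_{v+D}$, which are functions of $\xi$.

Altogether, $\eta_n$ is $20\ep$-determined by $\zeta$ on $[n]_{(D+q+1)\ell}$. Since $\zeta$ is admissible, $\eta_n$ is $21\ep$-determined by $\xi^j_{[n]_j}$ for some $j$ independent of $n$ and $T$. As $\ep$ was arbitrary, (A) follows.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm_iso}]
The conditions on the profiles are necessary, because factor maps pull admissible processes back to admissible processes. By Proposition \ref{prop_abi}, both systems are factors of $\U$. So (i) follows from Proposition \ref{prop_A}, Lemma \ref{lem_baire} and Baire's theorem. If the profiles are equal, then $\Y$ has positive lower entropy too, and we obtain a residual set of joinings for each direction. A joining in both sets is carried by the graphs of two mutually inverse factor maps.
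\end{proof}

For Theorem \ref{thm_bern} we need a Bernoulli shift with a given profile. The following lemma is a version of a theorem of Cuneo \cite{Cun}.

\begin{lemma}\label{lem_additive}
Let $F$ be a function on intervals with $F(I)=O(|I|)$ and $F(I)\ge c|I|$ for long $I$, where $c>0$. Suppose that $|F(I)-\sum_iF(I_i)|\le\sum_i|I_i|\bar\kappa(|I_i|)$ for all partitions of $I$ into intervals, where $\bar\kappa$ decreases to $0$. Then there is a bounded sequence $a_n\ge0$ with $\sum_{n\in I}a_n=F(I)+o(|I|)$.
\end{lemma}

\begin{proof}
Choose $L_1<L_2<\cdots$, each dividing the next, such that $F(I)\ge c|I|$ for $|I|\ge L_1$ and the numbers $\delta_j=\bar\kappa(L_j)$ have sum at most $c$. Let $E_j$ average a sequence over the intervals $B=[uL_j,(u+1)L_j)$, and let $a^j$ be equal to $F(B)/L_j$ on $B$. Then $|a^{j+1}-E_{j+1}a^j|\le\delta_j$. Hence
\[
 a:=a^1+\sum_{j\ge1}(a^{j+1}-E_{j+1}a^j)
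\]
is bounded and nonnegative, and $|E_ja-a^j|\le\sum_{i\ge j}\delta_i$ by telescoping. Splitting $I$ along the $j$-th grid gives $|\sum_{n\in I}a_n-F(I)|\le2|I|\sum_{i\ge j}\delta_i+O(L_j)$ for every $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_bern}]
Clearly (a) implies (b), and (b) implies (c) by Proposition \ref{prop_abi}. Assume (c). Dropping finitely many defining processes, we may suppose that $H(\xi^1_I)\ge c|I|$ for long $I$. By \eqref{eq_add}, Lemma \ref{lem_additive} applies to
\[
 F_1(I)=H(\xi^1_I)-\tfrac12c|I|,\qquad F_k(I)=H(\xi^k_I)-H(\xi^{k-1}_I)+2^{-k}c|I|\quad(k\ge2),
\]
and yields bounded sequences $a^k\ge0$. Choose a Bernoulli shift with $H(Z^k_n)=a^k_n$. Its first $k$ levels have entropy $H(\xi^k_I)-2^{-k}c|I|+o(|I|)$ on $I$. So it has the profile of $\X$, and Theorem \ref{thm_iso} gives (a). If $\xi$ is a generator, use the single function $F(I)=H(\xi_I)$.
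\end{proof}

\section{Subshifts of finite type and expanding maps}\label{sec_appl}

\subsection{Nonstationary subshifts of finite type}

We follow \cite{Fis} and \cite[Sec.~4]{KLa}. Let $L_n$ be $0$-$1$-matrices of size $l_n\times l_{n+1}$ without zero rows or columns, where $2\le l_n\le l$. Put $L^{(n,n+t)}=L_n\cdots L_{n+t-1}$, and let $\|\cdot\|$ denote the sum of the entries. We assume \emph{uniform primitivity}: there is $m$ such that all $L^{(n,n+m)}$ are strictly positive. The space $X_n$ consists of the sequences $(x_n,x_{n+1},\ldots)$ allowed by these matrices, with the word metric, and $f_n$ is the shift.

A \emph{Parry IMS} is given by strictly positive vectors with $L_n\mathbf w_{n+1}=\lambda_n\mathbf w_n$, $\mathbf v_n^{\top}L_n=\lambda_n\mathbf v^{\top}_{n+1}$, $\|\mathbf w_n\|=1$ and $\mathbf v_n^{\top}\mathbf w_n=1$. With $\lambda^{(n,n+t)}=\lambda_n\cdots\lambda_{n+t-1}$, an allowed word $x_n\ldots x_{n+t}$ has probability
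\begin{equation}\label{eq_parry}
 (\mathbf v_n)_{x_n}(\mathbf w_{n+t})_{x_{n+t}}\big/\lambda^{(n,n+t)} .
\end{equation}
The number of these words is $\|L^{(n,n+t)}\|\ge2^{\lfloor t/m\rfloor}$. Hence the fine-scale partitions constructed in \cite[Sec.~4.2]{KLa} consist, at each scale, of cylinders of bounded length, and the coordinate process $(x_n)$ is a generator.

\begin{theorem}\label{thm_nsft}
Every such subshift with a Parry IMS is isomorphic to a Bernoulli shift with a single level. Two of them, with matrices $L_n$ and $\tilde L_n$ and any Parry IMS, are isomorphic if and only if
\[
 \lim_{t\to\infty}\ \sup_{n\ge0}\ \frac1t\,\Big|\log\|L^{(n,n+t)}\|-\log\|\tilde L^{(n,n+t)}\|\Big|=0 .
\]
The subshift is isomorphic to an i.i.d.\ process if and only if $\frac1t\log\|L^{(n,n+t)}\|$ converges to a constant, uniformly in $n$.
\end{theorem}

\begin{proof}
Put $b=l^{-m}$. Since $\lambda_n\le l$ and $\mathbf w_n=L^{(n,n+m)}\mathbf w_{n+m}/\lambda^{(n,n+m)}$, all entries of $\mathbf w_n$ are at least $b$. Therefore the entries of $\mathbf v_n$ are at most $1/b$, and $\lambda^{(n,n+t)}=\|L^{(n,n+t)}\mathbf w_{n+t}\|\ge b\|L^{(n,n+t)}\|$. So \eqref{eq_parry} is at most $b^{-2}/\|L^{(n,n+t)}\|$, and
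\[
 H(x_{[n,n+t]})=\log\|L^{(n,n+t)}\|+O(1).
\]
In particular the lower entropy is positive.

The process $(x_n)$ is a Markov chain whose $m$-step transition probabilities are
\[
 \frac{L^{(n,n+m)}_{\alpha\beta}\,(\mathbf w_{n+m})_\beta}{\lambda^{(n,n+m)}(\mathbf w_n)_\alpha}\ge b^2 .
\]
Two copies of the chain can thus be coupled to agree from the $G$-th step on, with probability at least $1-(1-b^2)^{\lfloor G/m\rfloor}$. Given a partition into intervals, proceed from left to right. On each interval, start a copy with the correct marginal, independently of everything before, and couple it to $(x_n)$. This proves almost block independence, and Theorems \ref{thm_iso} and \ref{thm_bern} apply.
\end{proof}

\begin{example}
Consider full shifts with uniform measures. Let $\beta$ be irrational, and let $l_n=2$ or $l_n=3$ according to whether the fractional part of $n\beta$ is less than $\frac12$ or not. This system is isomorphic to every i.i.d.\ process of entropy $\frac12\log6$. If instead $l_n$ alternates between $2$ and $8$ in runs of lengths $1,1,2,2,3,3,\ldots$, the metric entropy is $\log4$, but the system is not isomorphic to any i.i.d.\ process. So the profile cannot be replaced by a single number.
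\end{example}

\subsection{Expanding maps}

Let $M$ be a closed connected Riemannian manifold of positive dimension. Let $f_n:M\to M$ be maps with uniformly bounded $C^2$-norms and $|Df_nv|\ge\theta^{-1}|v|$ for a fixed $\theta\in(0,1)$. Let $\mu_0$ have a positive Lipschitz density. The loss of memory of such sequences was studied in \cite{OSY}, and their metric entropy was computed in \cite{Ka2}.

\begin{theorem}\label{thm_exp}
The IMS $\mu_n=f_0^n\mu_0$ is fine-scale, and the associated system is isomorphic to any Bernoulli shift with a single level satisfying
\[
 H(Z_n^1)=a_n:=\int_M\log|\det Df_n|\,d\mu_n .
\]
Two such systems, on any two manifolds, are isomorphic if and only if $\sum_{n\in I}(a_n-\tilde a_n)=o(|I|)$.
\end{theorem}

\begin{proof}
Lifting a shortest geodesic from $x$ to $x'$ pairs the $f_n$-preimages $y$ of $x$ with the preimages $y'$ of $x'$ so that $d(y,y')\le\theta d(x,x')$. Hence the densities $\rho_n$ of $\mu_n$ satisfy $\operatorname{Lip}(\log\rho_{n+1})\le\theta(\operatorname{Lip}(\log\rho_n)+C)$. So the functions $\log\rho_n$ are uniformly Lipschitz and uniformly bounded. Every finite partition with boundaries of volume zero therefore gives a constant sequence in $\EM$, and the IMS is fine-scale. Let $\xi$ be the name process of such a partition, fine enough that all $f_n$ are injective on its atoms.

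In reversed time, the orbit $x_n=f_0^n(x_0)$ is a Markov chain. It moves from $x_{n+1}=x$ to a preimage $y$ with probability
\[
 p_n(x,y)=\frac{\rho_n(y)}{\rho_{n+1}(x)\,|\det Df_n(y)|}.
\]
For paired preimages, $p_n(x',y')\ge e^{-Cd(x,x')}p_n(x,y)$. So two copies can be coupled such that a step contracts their distance $d$ by the factor $\theta$ with probability at least $e^{-Cd}$. Call the remaining event a failure. From any pair of points, no failure ever occurs with probability at least some $p>0$, and the next failure occurs after more than $s$ steps with probability at most $C'\theta^s$. Thus a failure occurs after step $js$ with probability at most $(1-p)^j+jC'\theta^s$. It follows that the distance of the two copies tends to zero in probability, uniformly in the starting points and times. Since the $\rho_n$ are bounded, their names at a given time then agree with probability tending to one.

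Given a partition into intervals, proceed from right to left. At the right end $b$ of each interval start an independent copy $x^*$ with law $\mu_b$, and couple it backwards to the orbit. This shows that $\xi$ is almost block independent.

Let $I=[a,b]$. Given $x_{b+1}$, the vectors $\xi_I$ and $x_I$ determine each other. Hence
\[
 H(\xi_I\mid x_{b+1})=-\sum_{n\in I}\EE\log p_n(x_{n+1},x_n)=\sum_{n\in I}a_n+O(1),
\]
because the terms involving the densities telescope. The name $\xi^*_I$ of the copy $x^*$ is independent of $x_{b+1}$, so $I(\xi_I;x_{b+1})\le H(\xi_I\mid\xi^*_I)=o(|I|)$ by Fano's inequality. Thus $H(\xi_I)=\sum_{n\in I}a_n+o(|I|)$ for all these partitions. Since $a_n\ge\log(1/\theta)$, Theorem \ref{thm_iso} applies.
\end{proof}

In particular, an expanding sequence is isomorphic to a subshift as in Theorem \ref{thm_nsft} exactly when $\sum_{i=n}^{n+t-1}a_i=\log\|L^{(n,n+t)}\|+o(t)$, uniformly in $n$.

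\section{Open questions}

The following problems are not settled by our methods.
\begin{enumerate}
\item[(1)] Sinai's theorem holds for all ergodic systems, whereas Theorem \ref{thm_iso}(i) needs an almost block independent source. Which other NDS have Bernoulli factors with their full entropy profile?
\item[(2)] Which NDS have a generator, in analogy with Krieger's theorem?
\item[(3)] Can the isomorphisms in Theorem \ref{thm_nsft} be chosen finitary, with coding radii that are tight uniformly in time?
\item[(4)] What is a complete invariant for Bernoulli shifts without positive lower entropy?
\end{enumerate}

\end{document}
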